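\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{topic}[theorem]{}
\numberwithin{equation}{section}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\Ud}{\mathsf U\mathfrak d}
\newcommand{\Ug}{\mathsf U\mathfrak g}
\newcommand{\Uh}{\mathsf U_\hbar\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ci}{\mathcal C^\infty}
\newcommand{\V}{\mathbb V}
\newcommand{\R}{\mathbb R}
\newcommand{\hS}{\widehat{\operatorname{Sym}}}
\newcommand{\Ad}{\operatorname{Ad}}
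\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title{On the deformation quantization of\\ Poisson homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every Poisson homogeneous space with compact isotropy group has a star product which is equivariant under the Etingof--Kazhdan quantum group. The acting Poisson--Lie group is arbitrary. First we attach to the space a bundle of formal power series algebras with a Fedosov connection, and deform its flat sections to a braided commutative algebra. Then we construct an invariant ideal in this algebra whose quotient is the desired quantization. The argument also covers reductive isotropy groups in the algebraic category. In particular, every Poisson homogeneous space of a compact group and every affine Poisson homogeneous variety of a reductive group can be quantized.
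\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Poisson homogeneous spaces were classified by {\sc Drinfeld} \cite{Dr} in terms of Lagrangian subalgebras of the double. Soon afterwards {\sc Etingof--Kazhdan} \cite{EK1} quantized all Lie bialgebras. This raised the question whether a Poisson homogeneous space $G/H$ carries a star product on which the quantum group acts compatibly with its coproduct. The question was taken up in \cite{EK2} and answered there for the so-called split spaces; see also {\sc Enriquez--Kosmann-Schwarzbach} \cite{EKS}.

If the Poisson structure of $G$ vanishes and $G/H$ has an invariant connection, the equivariant formality theorem of {\sc Dolgushev} \cite{Do} gives a positive answer. For nontrivial Poisson--Lie groups, various families of spaces have been quantized. Among them are semisimple orbits, treated by {\sc Donin--Gurevich--Shnider} \cite{DGS}, and the spaces arising from dynamical $r$-matrices, treated by {\sc Karolinsky--Muzykin--Stolin--Tarasov} \cite{KMST} and {\sc Enriquez--Etingof--Marshall} \cite{EEM}. Conjugacy classes were quantized by {\sc Mudrov} \cite{Mu1,Mu2} and symmetric spaces by {\sc Letzter} \cite{Le}. These constructions use the structure theory of semisimple Lie algebras. The general theorems of {\sc Pridham} \cite{Pr} in derived geometry produce curved deformations rather than module algebras. To our knowledge the question has remained open even for compact $G$.

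In this article we show that \emph{every Poisson homogeneous space $G/H$ with $H$ compact has an equivariant quantization}, for an arbitrary connected Poisson--Lie group $G$. The same holds if $G$ is algebraic and $H$ reductive, and also if the first two cohomology groups of the Lie algebra of $H$ vanish. No classification is used. We do not decide the question for arbitrary $H$.

The technical setup of the proof parallels the quantization of symplectic orbispaces by {\sc Pflaum} \cite{Pf}, which rests on the method of {\sc Fedosov} \cite{Fe}. There one works over charts with a bundle of completed symmetric algebras, makes corrections degree by degree, and transfers the product to functions by a symbol map. The steps are natural and respect the compact local symmetries, so the local products fit together. Here the role of the Weyl algebra is played by the formal functions on the quotient of the double by Drinfeld's Lagrangian subalgebra. The space $G/H$ lies in this quotient as an orbit, much as in {\sc Evens--Lu} \cite{EL}. The star product on the quotient is known from \cite{EK2} and {\sc Li-Bland--\v Severa} \cite{LS}, and braided commutative algebras of this kind were studied by {\sc Donin--Mudrov} \cite{DM}.

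The difficulty is that neither this product nor the action of the quantum group restricts to the orbit, so the ideal of the orbit has to be deformed. Our main observation is that braided commutativity controls this deformation. An ideal which is invariant up to some order is automatically flat to one order more. Moreover, the obstruction to invariance at the next order is an \emph{alternating} cocycle on the isotropy algebra. It is then removed by Whitehead's lemmas.

Section 1 fixes conventions and contains a cohomological lemma. The bundle and its flat connection are constructed in Section 2, and the braided product in Section 3. In Section 4 we deform the ideal and prove the main result, Theorem \ref{Main}.

\section{Preliminaries}

\begin{topic}{\bf Poisson homogeneous spaces }\label{PHS}
Let $G$ be a connected real Poisson--Lie group with Lie bialgebra $(\fg,\gamma)$, let $H$ be a closed subgroup with Lie algebra $\fh$, and put $M=G/H$. The derivative of the action $gf=f\circ g^{-1}$ on functions is a homomorphism $\rho$ from $\fg$ to vector fields. We write $\xi f=\rho(\xi)f$ and denote pointwise products by $\mu$. A Poisson bracket $\{f,f'\}=\Pi(df,df')$ makes $M$ a \emph{Poisson homogeneous space} if the action is a Poisson map. With a suitable sign convention for $\gamma$ this means
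\[
 \xi\{f,f'\}=\{\xi f,f'\}+\{f,\xi f'\}+\mu\big(\gamma(\xi)(f\otimes f')\big),\qquad \xi\in\fg .
\]

Let $\fd=\fg\oplus\fg^*$ be the double with its invariant pairing $\langle\cdot,\cdot\rangle$. For dual bases $(e_i)$ of $\fg$ and $(e^i)$ of $\fg^*$ put $r=\sum e_i\otimes e^i$ and $t=r+r_{21}$. Then $t$ is invariant, and $\gamma(\xi)=[\xi\otimes1+1\otimes\xi,r]$. The group $G$ acts on $\fd$ by the adjoint action. For $x\in M$ let $\fh_x=\ker\rho_x$ and
\[
 \fl_x=\{\xi+\rho_x^*\theta\mid \xi\in\fg,\ \theta\in T_x^*M,\ \rho_x(\xi)+\Pi_x(\theta,\cdot)=0\}.
\]
By {\sc Drinfeld} \cite{Dr}, $\fl_x$ is a Lagrangian subalgebra of $\fd$, one has $\fl_x\cap\fg=\fh_x$, and $\fl_{gx}=\Ad_g\fl_x$. In particular $(\fg+\fl_x)^\perp=\fh_x$. The bundle with fibers $\fh_x$ is denoted by $\fh_M$.
\end{topic}

\begin{topic}{\bf The quantum group }
Let $\Delta_0$ and $\epsilon$ be the usual coproduct and counit of the enveloping algebra $\Ud$. Fix a real Drinfeld associator and evaluate it at $(\hbar t_{12},\hbar t_{23})$. The result $\Phi$ is a power series in these two elements with constant term $1$. Tensor products over $\R[[\hbar]]$ are $\hbar$-adically completed. We use the following properties of the construction of {\sc Etingof--Kazhdan} \cite[Sections 3 and 4]{EK1}.
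\begin{enumerate}[(EK1)]
\item There is a counital element $J=1+\frac\hbar2r+O(\hbar^2)$ of $\Ud^{\otimes2}[[\hbar]]$ with $\Phi J_{12,3}J_{1,2}=J_{1,23}J_{2,3}$. The coproduct $\Delta=J^{-1}\Delta_0J$ and the element
\[
 R=J_{21}^{-1}e^{\hbar t/2}J=1+\hbar r+O(\hbar^2)
\]
make $\Ud[[\hbar]]$ a quasitriangular Hopf algebra.
\item This Hopf algebra has a Hopf subalgebra $\Uh$ which quantizes $(\fg,\gamma)$. It is a direct summand as an $\R[[\hbar]]$-module, its image modulo $\hbar$ is $\Ug$, and $R\in\Uh\otimes\Ud[[\hbar]]$.
\item If $v$ is a $\fg$-invariant vector in a $\fd$-module $Y$, then $uv=\epsilon(u)v$ for all $u\in\Uh$.
\end{enumerate}
The last property can be read off from the definition of $\Uh$, as follows. Let $Y_+=\Ud/\Ud\,\fg$ and $Y_-=\Ud/\Ud\,\fg^*$. Denote their counits by $\epsilon_\pm$ and the coproduct of $Y_+$ by $i_+$. Evaluation at $1\otimes1$ identifies $\Hom_\fd(Y_+\otimes Y_-,Y)$ with $Y$. By definition, the elements of $\Uh$ act by precomposition with the maps
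\[
 (\id\otimes\varphi)\,\Phi\,(i_+\otimes\id),\qquad \varphi\in\Hom_\fd(Y_+\otimes Y_-,Y_-)[[\hbar]].
\]
A $\fg$-invariant vector $v$ corresponds to a map $v'\otimes\epsilon_-$ with $v':Y_+\to Y$. Now $\epsilon_-\varphi$ is a scalar multiple of $\epsilon_+\otimes\epsilon_-$, and $\Phi$ acts as the identity on a triple product with a trivial factor. Hence $u$ multiplies $v$ by a scalar independent of $Y$ and $v$. The trivial module shows that this scalar is $\epsilon(u)$.
\end{topic}

\begin{topic}{\bf Equivariant quantizations }
An \emph{equivariant quantization} of $M$ consists of an associative $\R[[\hbar]]$-bilinear product $*$ on $\Ci(M)[[\hbar]]$ with unit $1$, together with a $\Uh$-module structure $\triangleright$, such that the following holds.
\begin{enumerate}[(EQ1)]
\item The coefficients of $*$ are bidifferential operators, $f*f'=ff'+O(\hbar)$, and $f*f'-f'*f=\hbar\{f,f'\}+O(\hbar^2)$.
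\item $\Uh$ acts by series of differential operators, and modulo $\hbar$ the action is $\rho$.
\item $u\triangleright(f*f')=\sum(u_{(1)}\triangleright f)*(u_{(2)}\triangleright f')$ and $u\triangleright1=\epsilon(u)1$, where $\Delta u=\sum u_{(1)}\otimes u_{(2)}$.
\end{enumerate}
\end{topic}

\begin{topic}{\bf Isotropy groups }\label{Iso}
From now on we assume one of the following two conditions. Neither involves $\Pi$.
\begin{enumerate}[({ISO}1)]
\item $\fh$ is reductive and has an $H$-invariant complement in $\fd$. In this case let $\fz$ be the center of $\fh$.
\item $\mathrm H^1(\fh,\R)=\mathrm H^2(\fh,\R)=0$. In this case let $\fz=0$.
\end{enumerate}
The first condition holds if $H$ is compact. The second holds for semisimple $\fh$, and also for instance for $\mathfrak{sl}_n(\R)\ltimes\R^n$ with $n\ge3$. In either case $\fs=\fh/\fz$ satisfies
\begin{equation}\label{Whitehead}
 \mathrm H^1(\fs,\R)=\mathrm H^2(\fs,\R)=0 .
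\end{equation}
Let $\fz_M\subset\fh_M$ be the homogeneous subbundle defined by $\fz$, and let $E\subset\fh_M^*$ be its annihilator. The algebra $\fg$ acts on the local sections of every homogeneous bundle; we denote this action by $L_\xi$. If $\xi\in\fh_x$, then $(L_\xi s)(x)$ is the result of the isotropy action of $\xi$ on $s(x)$.
\end{topic}

\begin{lemma}\label{Coh}
Let $U\subset M$ be open.
\begin{enumerate}[\rm(1)]
\item $E$ has no nonzero $\fg$-invariant section over $U$.
\item Let $c:\fg\to\Gamma(U,E)$ be a Lie algebra $1$-cocycle. Assume that for every $x\in U$ the form $c_x(\xi,\zeta)=c(\xi)(x)(\zeta)$ on $\fh_x$ is alternating. Then $c(\xi)=L_\xi s$ for some $s\in\Gamma(U,E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\fs$ is perfect, $E_x$ contains no nonzero $\fh_x$-invariant vector. This proves (1).

In (2), the form $c_x$ vanishes if its second argument lies in $\fz_x$. Being alternating, it descends to $\fh_x/\fz_x$. For $\xi,\eta,\zeta\in\fh_x$ the cocycle identity reads
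\[
 c_x([\xi,\eta],\zeta)=-c_x(\eta,[\xi,\zeta])+c_x(\xi,[\eta,\zeta]),
\]
so $c_x$ is a $2$-cocycle. By \eqref{Whitehead} there is a unique $s(x)\in E_x$ with $c_x(\xi,\zeta)=-s(x)([\xi,\zeta])$. The section $s$ is smooth, because it arises from $c_x$ by an $H$-equivariant linear map. After subtracting the coboundary of $s$, we may assume that $c(\xi)(x)=0$ for all $x\in U$ and $\xi\in\fh_x$.

Extend $c$ and $L$ linearly over $\Ci(U)$ to the action Lie algebroid $\Ci(U,\fg)$. The cocycle identity remains valid. If $\alpha$ is a section of $\fh_M$ and $\eta\in\fg$, then $[\eta,\alpha]$ is again a section of $\fh_M$. Therefore
\[
 0=c([\eta,\alpha])=L_\eta c(\alpha)-L_\alpha c(\eta)=-L_\alpha c(\eta).
\]
Thus $c(\eta)(x)$ is $\fh_x$-invariant for every $x$, and hence zero.
\end{proof}

\section{The bundle of formal functions}

\begin{topic}{\bf The fibers }
For $x\in M$ put $\V_x=(\Ud/\fl_x\Ud)^*$. As $\fl_x\Ud$ is a coideal, $\V_x$ is a commutative algebra. The double acts on it by the derivations $(\eta\phi)(u)=\phi(u\eta)$, and $g\in G$ maps $\V_x$ to $\V_{gx}$ by $(g\phi)(u)=\phi(\Ad_{g^{-1}}u)$. The $\V_x$ form a homogeneous bundle of algebras $\V$. By the filtration of $\Ud$ it is a projective limit of vector bundles of finite rank.

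On the sections of $\V$ we now have the operators $L_\xi$ for $\xi\in\fg$ and the fiberwise action of $\eta\in\fd$. They satisfy $[L_\xi,\eta]=[\xi,\eta]$. For $\xi\in\fh_x$ the isotropy action on $\V_x$ is
\[
 \phi\mapsto\big(u\mapsto\phi(u\xi-\xi u)=\phi(u\xi)\big),
\]
which is the fiberwise action of $\xi$. Consequently
\[
 D_{\rho(\xi)}=L_\xi-\xi
\]
defines a connection $D$ on $\V$. It acts by derivations. The commutation relation above shows that $D$ commutes with the fiberwise action of $\fd$ and is flat.

Let $\cO$ be the sheaf of flat sections. It is a sheaf of commutative algebras on which $\fd$ acts by derivations, and $\xi F=L_\xi F$ for $\xi\in\fg$ and $F\in\cO$. The \emph{symbol map} $\sigma:\cO\to\Ci_M$, $\sigma(F)=F(1)$, is therefore a $\fg$-equivariant homomorphism.
\end{topic}

\begin{topic}{\bf Splittings }
Choose smooth subbundles $\fm\subset M\times\fg$ and $\fn\subset M\times\fd$ with
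\[
 \fg=\fh_x\oplus\fm_x,\qquad \fd=(\fg+\fl_x)\oplus\fn_x .
\]
In case (ISO1) we take $\fn$ to be $G$-invariant. This is possible, since the orthogonal space of an invariant complement of $\fh$ is an invariant complement of $\fh^\perp$. The map $\rho$ identifies $\fm$ with $TM$, and the pairing identifies $\fn^*$ with $\fh_M$.

By the Poincar\'e--Birkhoff--Witt theorem, symmetrization is an isomorphism of coalgebras from $\operatorname{Sym}(\fn_x\oplus\fm_x)$ to $\Ud/\fl_x\Ud$. Hence
\[
 \V\cong\hS(\fh_M\oplus T^*M)
\]
as bundles of algebras. We grade this bundle by the total polynomial degree. Let $\tau:\V\to\hS(\fh_M)$ be the restriction to $\operatorname{Sym}(\fn)$; it sets the variables $y^i$ of $T^*M$ equal to zero.

The operators $L_\xi$ do not lower the degree. The fiberwise action of $\xi\in\fg$ is differentiation with respect to $y$ in the direction $\rho(\xi)$, up to terms which do not lower the degree. Thus
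\[
 D=-\delta+D',\qquad \delta=\sum dx^i\wedge\frac{\partial}{\partial y^i},
\]
where $D'$ does not lower the degree. Let $\delta^-$ be the usual Koszul homotopy \cite{Fe,Pf}. It raises the degree in $y$ by one, vanishes on $0$-forms, and satisfies
\begin{equation}\label{Hodge}
 b=\delta\delta^-b+\delta^-\delta b+\tau(b)
\end{equation}
for every $\V$-valued form $b$. Here $\tau$ is zero on forms of positive degree.

We call an operator between sections of such graded bundles \emph{differential}, if each homogeneous component of its value is obtained by applying differential operators to finitely many components of its argument. Compositions of differential operators in this sense are differential.
\end{topic}

\begin{proposition}\label{Fed}
For every open $U\subset M$ the map $\tau:\cO(U)\to\Gamma(U,\hS(\fh_M))$ is an isomorphism of algebras, and its inverse is differential. In case {\rm(ISO1)} it is $\fg$-equivariant.
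\end{proposition}
\begin{proof}
This is Fedosov's iteration, with the variables of $\fh_M$ as parameters. By \eqref{Hodge}, a flat section $F$ with $\tau F=a$ satisfies
\[
 F=a+\delta^-D'F .
\]
Since $\delta^-D'$ raises the degree, this equation has the unique solution $F=\sum_j(\delta^-D')^ja$, which depends differentially on $a$. For this solution we have $\tau F=a$ and
\[
 \delta^-DF=-\delta^-\delta F+\delta^-D'F=0 .
\]
The form $b=DF$ also satisfies $Db=0$. So \eqref{Hodge} gives $b=\delta^-D'b$, and $b=0$. Finally, if $\fn$ is invariant, then $\tau$ is a $G$-equivariant bundle map.
\end{proof}

\begin{topic}{\bf Charts }\label{Charts}
We identify $\cO$ with the sections of $\hS(\fh_M)$. Then $\fd$ acts by differential operators, $\Ci_M$ is the subalgebra of elements of degree $0$, and $\sigma$ is the projection onto it.

Let $I=\ker\sigma$. For $F\in I$ the linear form $\eta\mapsto\sigma(\eta F)(x)$ on $\fd$ vanishes on $\fg+\fl_x$. It is therefore represented by an element of $\fh_x$, namely by the value at $x$ of
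\begin{equation}\label{nu}
 \nu(F)=\sum_i\sigma(e^iF)\,e_i .
\end{equation}
This section of $\fh_M$ is the component of degree $1$ of $F$. For $\xi\in\fg$ one has $\nu(\xi F)=L_\xi\nu(F)$.

Put $q=\dim\fh$ and $k=\dim\fz$. By a \emph{chart} we mean a connected open set $U$ over which $\fh_M$ has a frame $w_1,\dots,w_q$ such that $w_1,\dots,w_k$ is a $\fg$-invariant frame of $\fz_M$. The identity component of $H$ acts trivially on $\fz$, so $M$ is covered by charts. Connected open subsets of charts are charts. On a chart we have
\[
 \cO(U)=\Ci(U)[[w_1,\dots,w_q]],\qquad I(U)=(w_1,\dots,w_q).
\]
By Proposition \ref{Fed}, the elements $w_1,\dots,w_k$ of $\cO(U)$ are $\fg$-invariant. Their real span $Z(U)$ is the space of all invariant sections of $\fz_M$ over $U$, so it does not depend on the frame.
\end{topic}

\section{The braided star product}

\begin{topic}
On $\cO[[\hbar]]$ define
\[
 F\star F'=\mu\big(J(F\otimes F')\big).
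\]
The coefficients of this product are differential in both arguments. We write $[F,F']_\star$ for its commutator and $R=\sum R'\otimes R''$. The next result is the counterpart in our setting of the constructions in \cite{EK2,LS}.
\end{topic}

\begin{proposition}\label{Braided}
The product $\star$ is associative with unit $1$, and $\cO[[\hbar]]$ is a module algebra over $(\Ud[[\hbar]],\Delta)$. Moreover,
\begin{align}
 F\star F'&=\sum(R''F')\star(R'F),\label{BC}\\
 \sigma\big([F,F']_\star\big)&=\hbar\{\sigma F,\sigma F'\}+O(\hbar^2).\label{PB}
\end{align}
\end{proposition}
\begin{proof}
Since $\fl_x$ is Lagrangian, $t$ lies in $\fl_x\otimes\fd+\fd\otimes\fl_x$. For $\phi,\phi'\in\V_x$ and $u\in\Ud$ we get
\[
 \mu\big(t(\phi\otimes\phi')\big)(u)=(\phi\otimes\phi')\big(\Delta_0(u)\,t\big)=(\phi\otimes\phi')\big(t\,\Delta_0(u)\big)=0 .
\]
Hence $\mu\circ t=0$. The triple product $\mu_3$ then satisfies $\mu_3\circ t_{12}=\mu_3\circ t_{23}=0$, so $\mu_3\circ\Phi=\mu_3$. Associativity now follows from the equation for $J$ in (EK1). The module algebra property follows from $\Delta_0(u)J=J\Delta(u)$.

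As $\mu$ is commutative, the right side of \eqref{BC} is the value on $F\otimes F'$ of
\[
 \mu\circ J_{21}R=\mu\circ e^{\hbar t/2}J=\mu\circ J .
\]
This proves \eqref{BC}.

In particular, for $F,F'\in\cO$ we have $[F,F']_\star=\hbar\sum(e_iF)(e^iF')+O(\hbar^2)$. Let $f=\sigma F$ and $f'=\sigma F'$. At $x$, the symbol of this sum is the value of the functional $F'(x)$ on $\rho_x^*df$. Choose $\xi\in\fg$ with $\rho_x(\xi)=-\Pi_x(df,\cdot)$. Then $\xi+\rho_x^*df\in\fl_x$, so this value equals $-(\xi f')(x)=\{f,f'\}(x)$.
\end{proof}

\section{Quantization of Poisson homogeneous spaces}

\begin{topic}{\bf Lifts }
Fix a chart $U$ with a frame as in \ref{Charts}. Put
\[
 B=\cO(U)[[\hbar]],\qquad A=\Ci(U)[[\hbar]]\subset B,\qquad I=I(U).
\]
A bar denotes reduction modulo $\hbar$. A \emph{lift} is a tuple $W=(W_1,\dots,W_q)$ in $B$ with $\bar W_a=w_a$ for all $a$ and $W_a=w_a$ for $a\le k$. It generates the left ideal
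\[
 K_W=\sum_aB\star W_a ,
\]
whose image modulo $\hbar$ is $I$. We say that $W$ is \emph{stable to order} $n$ if
\[
 \Uh\cdot W_a\subset K_W+\hbar^nB\quad\text{for all } a .
\]
Every lift is stable to order $1$, because $I$ is $\fg$-invariant.

We begin with a division lemma of the kind used in quantum reduction \cite{BHW}.
\end{topic}

\begin{lemma}\label{Div}
For every lift $W$ there is an $\R[[\hbar]]$-linear map $p_W=\sigma+O(\hbar)$ from $B$ to $A$, with differential coefficients, such that $F-p_WF\in K_W$ for all $F\in B$. Its formation commutes with restriction to smaller charts.
\end{lemma}
\begin{proof}
Define $h_a$ to be $\frac1j\,\partial/\partial w_a$ on elements of degree $j>0$, and zero in degree $0$. Then $F=\sigma F+\sum h_a(F)w_a$. Define $T$ by
\[
 \hbar T(F)=\sum_a\big(h_a(F)w_a-h_a(F)\star W_a\big).
\]
Its coefficients are differential, and $(1-\hbar T)F=\sigma F+\sum h_a(F)\star W_a$. Thus $p_W=\sigma\circ(1-\hbar T)^{-1}$ has the required properties.
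\end{proof}

\begin{lemma}\label{Flat}
Let $W$ be stable to order $n\ge1$, and put $P=K_W+\hbar^nB$. Then the following holds.
\begin{enumerate}[\rm(1)]
\item $P$ is a $\Uh$-invariant left ideal, and $[P,B]_\star\subset\hbar P$.
\item $K_W\cap\hbar^jB\subset\hbar^jK_W+\hbar^{n+1}B$ for $0\le j\le n+1$.
\item $A\cap(K_W+\hbar^{n+1}B)=\hbar^{n+1}A$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ideal $P$ is $\hbar$-adically closed. It is invariant because $B$ is a module algebra and $\Uh$ is a Hopf subalgebra. By (EK2) we have $R=1+\hbar\sum R_1'\otimes R_1''$ with $R_1'\in\Uh$. For $F\in P$, Eq.~\eqref{BC} gives
\[
 [F,F']_\star=\hbar\sum(R_1''F')\star(R_1'F)\in\hbar P .
\]
This proves (1).

Next let $F=\sum F_a\star W_a\in\hbar B$. Then $\sum\bar F_aw_a=0$. The Koszul complex of $w_1,\dots,w_q$ is exact, so $\bar F_a=\sum_bF_{ab}w_b$ with $F_{ab}=-F_{ba}$. By (1),
\[
 F\in\sum_{a<b}F_{ab}\star[W_b,W_a]_\star+\hbar K_W\subset\hbar K_W+\hbar^{n+1}B .
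\]
This is (2) for $j=1$. Suppose that (2) holds for some $j\le n$, and let $F\in K_W\cap\hbar^{j+1}B$. Then $F\equiv\hbar^jF'$ modulo $\hbar^{n+1}$ with $F'\in K_W$, and necessarily $F'\in\hbar B$. Applying the case $j=1$ to $F'$ completes the induction.

Finally, let $f\in A$ and $\hbar^jf\in K_W+\hbar^{n+1}B$ with $j\le n$. By (2) we get $f\in K_W+\hbar B$. Hence $\bar f\in I\cap\Ci(U)=0$. This proves (3).
\end{proof}

The following result is the central step.

\begin{proposition}\label{Step}
If $W$ is stable to order $n\ge1$, there is a lift $W'\equiv W$ modulo $\hbar^n$ which is stable to order $n+1$.
\end{proposition}
\begin{proof}
Define $\kappa:P\to\Ci(U)$ by
\[
 \kappa(F+\hbar^nb)=\sigma(\bar b),\qquad F\in K_W,\ b\in B .
\]
This is well-defined: if $\hbar^nb\in K_W$, then $\bar b\in I$ by Lemma \ref{Flat}(2). The kernel of $\kappa$ is $K_W+\hbar^{n+1}B$, which contains $\hbar P$. Moreover,
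\begin{equation}\label{Lin}
 \kappa(F'\star X)=\sigma(\bar F')\,\kappa(X),\qquad F'\in B,\ X\in P .
\end{equation}

\emph{The obstruction.} For $u\in\Uh$ and $F\in K_W$ consider $\kappa(uF)$. If $u\in\hbar\Uh$, then $uF\in\hbar P$. The same is true if $F\in\hbar B$, by Lemma \ref{Flat}(2). So we obtain a bilinear map
\[
 c:\Ug\times I\to\Ci(U),\qquad c(\bar u,\bar F)=\kappa(uF).
\]
For $v\in\Uh$ write $vF=F'+\hbar^nb$ with $F'\in K_W$. Then $\bar F'=\bar v\bar F$ and $\sigma(\bar b)=c(\bar v,\bar F)$. Applying $u$ and then $\kappa$ yields
\begin{equation}\label{Coc}
 c(\bar u\bar v,\bar F)=c(\bar u,\bar v\bar F)+\bar u\,c(\bar v,\bar F).
\end{equation}

Now let $\bar u=\xi\in\fg$. Then $\Delta u-u\otimes1-1\otimes u$ lies in $\hbar\,\Uh\otimes\Uh$. Hence, for $F'\in B$ and $F\in K_W$,
\[
 u(F'\star F)\in F'\star uF+K_W+\hbar P .
\]
By \eqref{Lin} we get $c(\xi,\bar F'\bar F)=\sigma(\bar F')\,c(\xi,\bar F)$. Since the $w_a$ generate $I$, there is a section $c(\xi)$ of $\fh_M^*$ with
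\[
 c(\xi,\bar F)=c(\xi)(\nu\bar F).
\]
For $a\le k$, property (EK3) gives $uW_a=\epsilon(u)W_a\in K_W$. Thus $c(\xi)$ is a section of $E$. From \eqref{Coc} and the equivariance of $\nu$ we obtain
\[
 c([\xi,\eta])=L_\xi c(\eta)-L_\eta c(\xi).
\]
So $c:\fg\to\Gamma(U,E)$ is a $1$-cocycle.

\emph{The obstruction is alternating.} Choose $u_i\in\Uh$ with $\bar u_i=e_i$. By (EK1) and (EK2),
\[
 R\in1+\hbar\sum_iu_i\otimes e^i+\hbar^2\,\Uh\otimes\Ud[[\hbar]].
\]
For $F,F'\in K_W$, Eq.~\eqref{BC} therefore gives
\[
 \hbar^{-1}[F,F']_\star\in\sum_i(e^iF')\star(u_iF)+\hbar P .
\]
Apply $\kappa$ and use \eqref{Lin} and \eqref{nu}. At a point $x\in U$ the result is
\[
 \kappa\big(\hbar^{-1}[F,F']_\star\big)(x)=\sum_i\sigma(e^i\bar F')(x)\,c(e_i,\bar F)(x)=c_x\big(\nu\bar F'(x),\nu\bar F(x)\big).
\]
The left side is antisymmetric in $F$ and $F'$, and every vector of $\fh_x$ has the form $\nu\bar F(x)$. Hence $c_x$ is alternating. By Lemma \ref{Coh}(2) there is an $s\in\Gamma(U,E)$ with $c(\xi)=L_\xi s$.

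\emph{The correction.} Put
\[
 W'_a=W_a-\hbar^ns(w_a).
\]
This is a lift, since $s(w_a)=0$ for $a\le k$. It defines the same ideal $P$, so it is stable to order $n$. Let $\kappa'$ and $c'$ be the maps attached to $W'$. Substituting $W_a=W_a'+\hbar^ns(w_a)$ in $X=\sum F_a\star W_a+\hbar^nb$ shows that
\[
 \kappa'(X)=\kappa(X)+s(\nu\bar X),\qquad X\in P .
\]
For $\bar u=\xi\in\fg$ it follows that
\[
 c'(\xi)(w_a)=\kappa'(uW'_a)=c(\xi)(w_a)-\xi\big(s(w_a)\big)+s(L_\xi w_a)=\big(c(\xi)-L_\xi s\big)(w_a)=0 .
\]
By \eqref{Coc}, the elements $\bar u$ with $c'(\bar u,\cdot)=0$ form a subalgebra of $\Ug$. It contains $1$ and $\fg$, so $c'=0$. Hence $\Uh\cdot W'_a\subset\ker\kappa'=K_{W'}+\hbar^{n+1}B$.
\end{proof}

\begin{proposition}\label{Ideal}
Over every chart $U$ there is exactly one $\Uh$-invariant left ideal $K\subset B$ such that
\[
 B=A\oplus K,\qquad \bar K=I,\qquad Z(U)\subset K .
\]
This ideal is two-sided. The projection $p_U:B\to A$ along $K$ has differential coefficients, equals $\sigma$ modulo $\hbar$, and commutes with restriction to smaller charts.
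\end{proposition}
\begin{proof}
Start with $W=w$ and apply Proposition \ref{Step} repeatedly. The resulting lifts converge $\hbar$-adically to a lift $W$. Stability to order $n$ depends only on a lift modulo $\hbar^n$, so $W$ is stable to every order.

Put $K=K_W$. Lemma \ref{Div} gives $B=A+K$, and Lemma \ref{Flat}(3) gives $A\cap K=0$. Thus $p_W$ is the projection along $K$. In particular $K=\ker p_W$ is $\hbar$-adically closed. By Lemma \ref{Flat}(1), both $\Uh\cdot K$ and $[K,B]_\star$ lie in $\bigcap_n(K+\hbar^nB)=K$. So $K$ is invariant and two-sided.

Let $K'$ be another ideal with the three properties, and let $p'$ be its projection. Then $p'(K)\subset\hbar A$. Suppose that $p'(K)\subset\hbar^nA$ for some $n\ge1$. Since $K\cap\hbar B=\hbar K$, we may define $s:I\to\Ci(U)$ by
\[
 p'(F)\equiv\hbar^ns(\bar F)\mod\hbar^{n+1},\qquad F\in K .
\]
Write $F=F''+\hbar^nf$ with $F''\in K'$ and $f\in A$. Multiply this equation from the left by $F'\in B$, or apply to it an element of $\Uh$ lifting $\xi\in\fg$. As $K$ and $K'$ are invariant left ideals, we find
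\[
 s(\bar F'\bar F)=\sigma(\bar F')\,s(\bar F),\qquad s(\xi\bar F)=\xi\,s(\bar F).
\]
Also, $s$ vanishes on $Z(U)$. So $s$ is given by an invariant section of $E$, and it is zero by Lemma \ref{Coh}(1). Hence $p'(K)\subset\hbar^{n+1}A$. By induction $K\subset K'$, and by symmetry $K=K'$.

Finally, the restriction of $W$ to a smaller chart is a lift which is stable to every order. By uniqueness it generates the ideal belonging to that chart. The last claim thus follows from Lemma \ref{Div}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{Main}
Let $G$ be a connected Poisson--Lie group and $M=G/H$ a Poisson homogeneous space. Assume that $\fh$ is reductive and has an $H$-invariant complement in the double, or that $\mathrm H^1(\fh,\R)=\mathrm H^2(\fh,\R)=0$. Then $M$ has an equivariant quantization.
\end{theorem}
\begin{proof}
By Proposition \ref{Ideal} the maps $p_U$ agree on overlaps. They glue to a projection
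\[
 p:\cO(M)[[\hbar]]\to\Ci(M)[[\hbar]]
\]
with differential coefficients and with $p=\sigma+O(\hbar)$. Its kernel is a two-sided $\Uh$-invariant ideal, as can be checked over charts. The quotient is therefore a $\Uh$-module algebra. Under $p$ its structure is given by
\[
 f*f'=p(f\star f'),\qquad u\triangleright f=p(uf).
\]
This proves associativity and (EQ3). Both operations have differential coefficients. The classical limit in (EQ1) follows from \eqref{PB}, and the one in (EQ2) from the $\fg$-equivariance of $\sigma$.
\end{proof}

\begin{remark}
Let $G$ be compact and semisimple. Then $\Uh$ is isomorphic to $\Ug[[\hbar]]$ as an algebra, by an isomorphism which is the identity modulo $\hbar$. One sometimes requires that the action be $\rho$ under such an identification. This can be arranged. The differential operators of order at most $N$ which annihilate constants form a smooth Fr\'echet $G$-module, so their first $\fg$-cohomology vanishes. Order by order one thus finds a series $\id+\hbar T_1+\cdots$ of differential operators which conjugates $\triangleright$ to $\rho$. One then transports $*$ by this series.
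\end{remark}

\begin{corollary}
Let $G$ be a connected complex linear algebraic Poisson--Lie group and $H$ a reductive subgroup. Then every algebraic Poisson homogeneous structure on $G/H$ has an equivariant quantization by algebraic differential operators. In particular, if $G$ is reductive and $M$ is any affine Poisson homogeneous variety of $G$, then $\mathbb C[M]$ deforms to a $\Uh$-module algebra quantizing the Poisson bracket.
\end{corollary}
\begin{proof}
The action of $H$ on $\fd$ is completely reducible. So (ISO1) holds, and both $\fm$ and $\fn$ can be chosen $G$-invariant.

Assume first that $H$ is connected. Then $\fz_M$ has a global invariant frame, and $G/H$ is covered by charts in the Zariski topology. The constructions above use only algebraic bundle maps, the connection $D$ and the action of $\fd$. They therefore apply without change to regular functions over $\mathbb C$.

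In general, let $H^\circ$ be the identity component of $H$. Carry out the construction on the finite \'etale Galois covering $G/H^\circ$, with the splittings pulled back from $G/H$. The deck transformations commute with the action of $\fd$ on $\cO$. They preserve the subalgebra of functions, the ideal $I$ and the space of invariant sections of $\fz_M$. By the uniqueness in Proposition \ref{Ideal} they commute with $p$. Hence $*$ and $\triangleright$ descend to $G/H$.

The last claim follows from {\sc Matsushima}'s theorem \cite{Ma}, by which the isotropy groups of an affine homogeneous variety of a reductive group are reductive.
\end{proof}

For compact isotropy groups, (ISO1) holds by averaging. So Theorem \ref{Main} gives the following.

\begin{corollary}
Every Poisson homogeneous space with compact isotropy group has an equivariant quantization. In particular, this holds for all Poisson homogeneous spaces of compact connected Poisson--Lie groups.
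\end{corollary}

\end{document}
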